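\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\We}{\mathrm{We}}
\newcommand{\nn}{\mathbf n}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\bb}{\mathfrak b}
\newcommand{\ii}{\mathrm{int}}
\newcommand{\ee}{\mathrm{ext}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\div}{\operatorname{div}}

\title{Thin ring-shaped vortex sheets in the full range of Weber numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

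\begin{document}

\begin{abstract}
We determine when the two-phase Euler equations admit a thin steady vortex ring with nearly circular cross-section. Let $\eps$ be the aspect ratio, $\rho$ the inertia ratio of the two phases and $\We\in(0,\infty]$ the Weber number. We prove that such a ring exists whenever $\eps^2(1+\rho+\We^{-1})$ is small, and that this condition is necessary. All restrictions on the Weber number in the construction of Meyer and Seis are thereby removed or replaced by the optimal one. In particular, we cover the resonant Weber numbers and the singular limit of vanishing surface tension. The Kelvin--Hicks formula holds throughout this range, while uniqueness fails near every resonance.
\end{abstract}

\maketitle

\section{Introduction}

We study travelling waves of the two-phase Euler equations in which one fluid, or a vacuum, fills a thin solid torus and moves through a second fluid. The tangential velocity jumps across the interface, which is therefore a vortex sheet, and the interface may carry surface tension. The standard example is a ring of air in water.

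Thin rings in a single fluid were constructed by Fraenkel \cite{Fr}. The first rigorous construction with a vortex sheet and surface tension is due to Meyer and Seis \cite{MS}. They fix the inertia ratio $\rho$ and let the Weber number be either identically infinite or a suitably regular function of the aspect ratio $\eps$. In the second case they require, as $\eps\to0$, that
\begin{equation}\label{MSc}
\We\gg\eps,\qquad \lim\We<\infty,\qquad \Big(\frac1{4\pi^2}+4\rho\Big)\lim\We\notin\{3,4,5,\dots\}.
\end{equation}
This leaves out strong surface tension, weak but non-zero surface tension, and a sequence of resonances. The purpose of this paper is to settle all three cases.

As far as we know, \cite{MS} is still the only existence result for these rings. Han and Seis \cite{HS} exclude a class of thick bubble rings at low Weber numbers. Nearly spherical bubbles and drops are constructed in \cite{MNS,GNS}, and the second of these papers also overcomes a set of resonances. For planar hollow vortices, Wegmann and Crowdy \cite{WC} found explicit branches bifurcating at the values excluded in \eqref{MSc}, and Niebel \cite{Ni} proved rigidity up to the first of them. See \cite{MRS} for related planar vortex sheets. The limit of vanishing surface tension is known to be delicate for water waves, where it produces short capillary ripples \cite{Be,SMT}.

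\subsection{Original mathematical description}
The phases have constant densities $\rho_\ii\ge0$ and $\rho_\ee>0$, and each obeys the incompressible Euler equations. The interface moves with the common normal velocity. The pressure jumps across it by $\bar\sigma\ge0$ times the sum of the principal curvatures.

We look for axisymmetric solutions without swirl that translate along the axis with speed $\bar W$. The cross-section has area $\pi\bar\eps^2$, and its centroid is at distance $R$ from the axis. The outer flow is irrotational with circulation $\bar b_\ee>0$. The inner vorticity is proportional to the distance from the axis and has circulation $\bar b_\ii$. The dimensionless parameters are
\[
\eps=\frac{\bar\eps}R,\qquad \rho=\frac1{(4\pi)^2}\frac{\rho_\ii\bar b_\ii^2}{\rho_\ee\bar b_\ee^2},\qquad \We=\frac{\rho_\ee\bar b_\ee^2}{\bar\eps\bar\sigma}.
\]

\begin{theorem}[Informal version]
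As $\eps\to0$, steady rings whose rescaled cross-sections converge to a disc exist if and only if $\eps^2(\rho+\We^{-1})\to0$.
\end{theorem}

Thus, for bounded $\rho$, the three conditions \eqref{MSc} are replaced by $\We\gg\eps^2$.

\subsection{An overdetermined boundary problem}
We use the reformulation derived in \cite[Section~1]{MS}. Lengths are measured in units of $\bar\eps$ from the centroid of the cross-section $\Omega$. We put
\[
r=1+\eps x_1,\qquad \HH=\{x\in\R^2:r>0\},\qquad \beta=2/\We,\qquad W=R\bar W/\bar b_\ee .
\]
Let $\nn$ be the outer normal of $\Omega$, $\kappa$ the curvature of $\partial\Omega$, and $H=\kappa+\eps\nn_1/r$. We write $\oint$ for integration over $\partial\Omega$ with respect to arc length. Let $\mathcal H$ be the completion of $C_c^\infty(\HH)$ for the energy $\int r^{-1}|\nabla\varphi|^2$. The unknowns are $\Omega$, constants $W,\gamma,\nu$, and stream functions $\varphi_\ii$ and $\varphi_\ee\in\mathcal H$ with
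\begin{gather}
-\div(r^{-1}\nabla\varphi_\ii)=4r\ \text{ in }\Omega,\qquad \varphi_\ii=0\ \text{ on }\partial\Omega,\label{P1}\\
\div(r^{-1}\nabla\varphi_\ee)=0\ \text{ in }\HH\setminus\overline\Omega,\qquad \varphi_\ee=\tfrac W2r^2+\gamma\ \text{ in }\overline\Omega,\qquad \oint\mu=1,\label{P2}\\
\rho\,(r^{-1}\partial_\nn\varphi_\ii)^2-\mu^2+\beta H=\nu\ \text{ on }\partial\Omega.\label{P3}
\end{gather}
Here $\mu=-r^{-1}\partial_\nn(\varphi_\ee-\frac W2r^2)$ is computed from the outside. The function $\varphi_\ee$ is the single layer potential of $\mu$, as in \cite[Section~5.1]{MS}.

\subsection{The perturbative setting}
Let $c_\circ(t)=(\cos t,\sin t)$ for $t\in\T=\R/2\pi\mathbb Z$. By a \emph{solution} we mean a solution of \eqref{P1}--\eqref{P3} for which $\partial\Omega$ is parametrised by $(1+\theta)c_\circ$, where
\begin{equation}\label{geo}
\theta\text{ is even},\qquad |\theta|\le\tfrac12,\qquad |\Omega|=\pi,\qquad \int_\Omega x_1\,dx=0.
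\end{equation}
We set
\[
M=\frac1{4\pi^2}+4\rho+\beta,\qquad b=\frac\beta M,\qquad L=\log\frac8\eps,\qquad b_n=\frac2{n+3}\quad(n\ge2).
\]
The resonances in \eqref{MSc} are the values $b=b_n$.

\begin{theorem}\label{main}
Let $k\ge5$ be an integer. The parameters $\eps>0$, $\rho\ge0$ and $\beta\ge0$ are independent of each other.
\begin{enumerate}
\item[(a)] \emph{Existence.} For every $\eta>0$ there is $\delta_0=\delta_0(k,\eta)>0$ such that, whenever $\eps^2M\le\delta_0$, there is a solution with $\|\theta\|_{H^k}\le\eta$.
\item[(b)] \emph{Necessity.} Consider any sequence of solutions with $\eps\to0$. If $\theta$ is bounded in $H^5$, then $\eps^2M$ is bounded. If $\theta\to0$ in $H^5$, then $\eps^2M\to0$.
\item[(c)] \emph{Speed.} Every solution for which $\eps^2M+\|\theta\|_{H^k}$ is small enough satisfies
\[
W=\frac1{4\pi}\Big(\log\frac8\eps-\frac12\Big)+\pi\rho+\frac{\pi\beta}2+O\big(M(\eps L+\|\theta\|_{H^k})\big).
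\]
\item[(d)] \emph{Uniqueness.} For every $d>0$ there are $\eta_d,\delta_d>0$ with the following property. Suppose that $\eps^2M\le\delta_d$, and that $b=0$ or $\inf_n|b-b_n|\ge d$. Then there is exactly one solution with $\|\theta\|_{H^k}\le\eta_d$, and it obeys $\|\theta\|_{H^k}\lesssim_d\eps(\sqrt M+L)$.
\item[(e)] \emph{Non-uniqueness.} Fix $\rho\ge0$, $n\ge2$ and $\eta>0$. There are values of $\beta$, with $b$ arbitrarily close to $b_n$, for which at least three solutions with $\|\theta\|_{H^k}\le\eta$ exist for all small $\eps$.
\end{enumerate}
\end{theorem}

The formula in (c) is the Kelvin--Hicks formula with surface tension. It was derived formally in \cite{MoS} for hollow rings and proved in \cite{MS} under \eqref{MSc}. Its relative error tends to zero for the rings in (a) as $\eps^2M$ and $\eta$ do. Part (d) needs no a priori bound on $W$, and $\eta_d$ does not shrink with $\eps$. If $\beta>0$, then \eqref{P3} and Schauder estimates show that $\partial\Omega$ is smooth. We make no claim about thick rings, or about thin rings whose cross-sections degenerate.

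\subsection{Strategy of the proof}
In Section~\ref{S3} we eliminate the speed by an exact scaling identity. Identities of this Pohozaev type are classical for vortex rings \cite[Chapter~10]{Sa}, and they are used for planar bubbles in \cite{Ni}. What remains is a perturbation of size $\eps(\sqrt M+L)$ of a planar problem. This covers strong surface tension and leads to (b)--(d).

At a resonance we reduce to one scalar equation and look for a change of sign. The planar reduced function is odd, but its cubic coefficient vanishes for certain $\rho$. In Section~\ref{S4} we prove that the cubic and quintic coefficients never vanish together. The last step of that proof is arithmetic. For flat interfaces, expansions of this order appear in \cite{Al}.

Section~\ref{S5} treats $b\to0$, where the resonances accumulate and no relation between $b$ and $\eps$ is available. We adapt the two-scale method of Whitham and Luke \cite{Wh,Lu} to build a family of approximate solutions with ripples of wavelength comparable to $b$. Their nonlinear dispersion relation gives the required change of sign. The proof is completed in Section~\ref{S6}.

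\section{Preliminaries and notation}

\subsection{Notation}
We write $\la\cdot\ra$ for the mean over $\T$, $|D|$ for the Fourier multiplier $|l|$, and $\Pi$ for the projection onto the frequencies $|l|\ge2$. The disc of radius $s$ about the origin is $B_s$, and $B=B_1$. We put
\[
p=\frac1{4\pi^2M},\qquad q=\frac{4\rho}M,\qquad \zeta=\frac q{p+q},\qquad V=\frac{\eps W}{\sqrt M},\qquad \delta=\eps(\sqrt M+L).
\]
Then $p+q+b=1$, and $\delta\to0$ if and only if $\eps^2M\to0$. Implicit constants do not depend on $\eps,\rho,\beta$.

We allow general parametrisations $c\in H^k(\T;\R^2)$ of $\partial\Omega$, and regard functions on $\partial\Omega$ as functions on $\T$. A curve is \emph{symmetric} if $c_1$ is even and $c_2$ is odd.

Three stream functions vanish on $\partial\Omega$. The first is $\varphi_\ii/2$. The other two are $\varphi^0-\gamma_0$ and $\varphi^1-r^2/(2\eps)-\gamma_1$. Here $(\varphi^0,\gamma_0)$ solves \eqref{P2} with speed $0$ and circulation $2\pi$, and $(\varphi^1,\gamma_1)$ solves it with speed $1/\eps$ and circulation $0$. We denote the values of $-r^{-1}\partial_\nn$ on these three functions by $\lambda,\mu_0,\mu_1$. After division by $M$, equation \eqref{P3} says that
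\begin{equation}\label{F}
F(c,V):=q\lambda^2-(\sqrt p\,\mu_0+V\mu_1)^2+bH\quad\text{is constant.}
\end{equation}

For $\eps=0$ we use the corresponding planar problems, in which the exterior stream functions behave like $-\log|x|+O(1)$ and $-x_1+O(1)$ at infinity. On the unit circle one then has $\lambda=\mu_0=H=1$ and $\mu_1=2\cos t$. The derivatives there in the normal direction $v$ are
\begin{equation}\label{lin}
d\lambda=v-|D|v,\qquad d\mu_0=|D|v-v,\qquad dH=-v''-v;
\end{equation}
see \cite[Sections~3--5]{MS}.

\subsection{Dependence on the curve}

\begin{lemma}\label{dep}
Let $k\ge3$. On a ball about $c_\circ$ in $H^k$, and for small $\eps$, the quantities $\lambda,\mu_0,\mu_1\in H^{k-1}$, $H\in H^{k-2}$ and $\gamma_0-L\in\R$ are analytic in $c$. They and their derivatives differ by $O(\eps L)$ from their planar limits. At $c_\circ$, the limit of $\gamma_0-L$ is $-2$.
\end{lemma}

\begin{proof}
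The claim for $H$ is clear. We treat the exterior problems; for the interior one, use the Dirichlet problem on $B$ in the same way.

\emph{Step 1.} Let $f\in H^{k-1/2}(\R^2\setminus B)$ be a vector field supported in $\overline{B_2}$. Let $u_\eps\in\mathcal H$ be constant on $B$ and satisfy $\int r^{-1}\nabla u_\eps\cdot\nabla\chi=\int f\cdot\nabla\chi$ for all $\chi\in\mathcal H$ that are constant on $B$. The energy estimate and local elliptic regularity bound $\mathcal K_\eps f:=\nabla u_\eps$ in $H^{k-1/2}(B_3\setminus B)$, uniformly in $\eps$.

The planar solution obeys $|u_0|+|x||\nabla u_0|\lesssim\|f\|/|x|$ for $|x|\ge3$. Cutting it off at $|x|\approx1/(4\eps)$ gives a function $\tilde u$ with
\[
\int_{\HH}r\,|r^{-1}\nabla\tilde u-\nabla u_0|^2\lesssim\eps^2L\|f\|^2 .
\]
This bounds the energy of $u_\eps-\tilde u$. By local regularity, $\mathcal K_\eps-\mathcal K_0=O(\eps L)$ in operator norm.

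\emph{Step 2.} By the expansion in \cite[Lemma~5.1]{MS}, the Green function $K$ of $-\div(r^{-1}\nabla\,\cdot)$ in $\HH$ satisfies
\[
2\pi K(x,0)=L-2-\log|x|+O(\eps L),
\]
with all derivatives, on compact subsets of $\R^2\setminus\{0\}$. For $c=c_\circ$, the two exterior stream functions $\psi_B$ are obtained from $2\pi K(\cdot,0)$ and $-x_1-\eps x_1^2/2$ by removing the boundary values with the help of $\mathcal K_\eps$. They are therefore within $O(\eps L)$ of the planar ones on $B_3\setminus B$.

\emph{Step 3.} For general $c$, choose a diffeomorphism $\mathcal X$ of class $H^{k+1/2}$ which is affine in $c$, equals the identity outside $B_2$, and satisfies $\mathcal X\circ c_\circ=c$. The pulled-back equation has coefficient matrix $r^{-1}I+A$. Here $A\in H^{k-1/2}$ is supported in $\overline{B_2}$, is analytic in $(c,\eps)$, and vanishes for $c=c_\circ$. Hence $\nabla(\psi\circ\mathcal X)=(I+\mathcal K_\eps A)^{-1}\nabla\psi_B$, and the Neumann series gives the claims for $\mu_0$ and $\mu_1$. Finally, $\gamma_0=\varphi^0(0)=\oint K(0,\cdot)\mu_0$.
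\end{proof}

For $k=3$ the same proof applies with $c_\circ$ replaced by any curve $(1+\theta)c_\circ$ with $\theta\in C^4$ and $|\theta|\le\frac12$. We use this only for part (b).

\section{The speed and the reduced equation}\label{S3}

Consider the vector field
\[
Z=r\,(x+e_1/\eps)-\tfrac32x,\qquad\text{for which}\qquad\div Z=3\eps x_1 .
\]
Every solution satisfies $\oint F\,Z\cdot\nn=0$, by \eqref{geo}. We put $J_f=\oint f\,Z\cdot\nn$, and use the indices $\lambda,H,ij$ for $f=\lambda^2,H,\mu_i\mu_j$. The identity then reads
\begin{equation}\label{vir}
qJ_\lambda+bJ_H-pJ_{00}=2\sqrt p\,VJ_{01}+V^2J_{11}.
\end{equation}
Although $Z$ is of size $1/\eps$, only $J_{01}$ is that large.

\begin{lemma}\label{poh}
Let
\[
E_\lambda=\frac14\int_\Omega\frac{|\nabla\varphi_\ii|^2}r,\quad E_H=\oint r,\quad E_{00}=-2\pi\gamma_0,\quad E_{01}=\frac1{2\eps}\oint\mu_0r^2,\quad E_{11}=\frac1{2\eps}\oint\mu_1r^2,
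\]
and let $d_f=7,2,1,2,3$, respectively. The derivative of $E_f$ under a normal displacement $v$ is $\oint rfv$, and
\begin{equation}\label{JE}
J_f=d_fE_f-\tfrac32\oint f\,x\cdot\nn .
\end{equation}
Consequently the five quantities
\begin{equation}\label{Jas}
J_\lambda-\tfrac\pi2,\qquad J_H-\pi,\qquad J_{00}+2\pi(L-\tfrac12),\qquad J_{01}-\tfrac{2\pi}\eps,\qquad J_{11}
\end{equation}
are $O(\eps L+\|c-c_\circ\|_{H^k})$, and their derivatives in $c$ are bounded.
\end{lemma}

\begin{proof}
For $E_\lambda$ and $E_H$ the derivatives are the usual Hadamard formulas. For the others, let $\mathcal E(\Omega;s_0,s_1)$ be the minimum of
\[
\int_\HH r^{-1}|\nabla\varphi|^2-4\pi s_0\gamma
\]
over all $\varphi\in\mathcal H$ and $\gamma\in\R$ with $\varphi=s_1r^2/(2\eps)+\gamma$ in $\Omega$. The minimiser is $s_0\varphi^0+s_1\varphi^1$. Using the symmetry $\oint\mu_0\varphi^1=\oint\mu_1\varphi^0=0$, we find $\mathcal E=s_0^2E_{00}+2s_0s_1E_{01}+s_1^2E_{11}$. Hadamard's formula gives the derivative $\oint r(s_0\mu_0+s_1\mu_1)^2v$.

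Each $E_f$ is homogeneous of degree $d_f$ under dilations about $-e_1/\eps$. Therefore $\oint rf\,(x+e_1/\eps)\cdot\nn=d_fE_f$, which is \eqref{JE}. To obtain \eqref{Jas}, write
\[
E_{01}=\frac\pi\eps+\oint\mu_0\Big(x_1+\frac\eps2x_1^2\Big),\qquad E_{11}=\oint\mu_1\Big(x_1+\frac\eps2x_1^2\Big),
\]
apply Lemma~\ref{dep}, and evaluate on the unit circle.
\end{proof}

After multiplication by $\eps/\sqrt p\lesssim\delta$, equation \eqref{vir} has the form
\begin{equation}\label{quad}
\alpha_0(c)=\alpha_1(c)V+\alpha_2(c)V^2 .
\end{equation}
Here $\alpha_0$, $\alpha_1-4\pi$ and $\alpha_2$ are $O(\delta)$, together with their derivatives. For small $\delta$ there is exactly one root $V(c)$ in $[-1,1]$. It is an analytic function of the $\alpha_i$, it does not depend on the parametrisation, and it is $O(\delta)$ together with its derivatives.

From now on $F(c)=F(c,V(c))$, and we define
\begin{equation}\label{calF}
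\F(c)=\Pi F(c)+(|\Omega|-\pi)+\cos t\int_\Omega x_1\,dx=:\F_0(c)+b\,\Pi H(c).
\end{equation}
Let $\F^\circ$ and $\F_0^\circ$ be the same expressions with $\eps=V=0$.

\begin{proposition}\label{red}
If $\delta$ is small, the following holds for $c$ in a fixed ball about $c_\circ$ in $H^k$.
\begin{enumerate}
\item[(i)] $\F_0-\F_0^\circ=O(\delta)$ in $H^{k-1}$ and $\F-\F^\circ=O(\delta)$ in $H^{k-2}$, with all derivatives.
\item[(ii)] If $c$ is symmetric, then $\|F-\la F\ra\|_{H^{k-2}}\lesssim\|\F(c)\|_{H^{k-2}}$. In particular, symmetric zeros of $\F$ are solutions.
\item[(iii)] Every solution with $c=(1+\theta)c_\circ$ has $V^2\lesssim\eps L+\|\theta\|_{H^k}$, and is a zero of $\F$.
\item[(iv)] On even normal displacements, $D\F^\circ(c_\circ)$ is the Fourier multiplier
\[
\mathsf m(0)=2\pi,\qquad\mathsf m(1)=\pi,\qquad\mathsf m(l)=(l-1)(l+3)(b-b_l)\quad(l\ge2).
\]
\end{enumerate}
\end{proposition}

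\begin{proof}
Part (i) follows from Lemma~\ref{dep} and the bounds on $V(c)$. Part (iv) follows from \eqref{lin}.

For (ii), write $F=\nu_0+\nu_1\cos t+\Pi F$, where $\nu_0=O(1)$. By the choice of $V(c)$,
\[
0=\eps\oint F\,Z\cdot\nn=3\eps^2\nu_0\int_\Omega x_1\,dx+\nu_1\oint\cos t\;\eps Z\cdot\nn+O(\|\Pi F\|_{L^2}).
\]
The factor of $\nu_1$ is close to $\pi$, which proves the estimate. A symmetric curve close to $c_\circ$ in $H^k$ is a polar graph whose $\theta$ is even and small in $H^k$.

For (iii), the coefficient of $\cos2t$ in \eqref{F} gives $2V^2\lesssim(\eps L+\|\theta\|_{H^k})(1+V^2)$. Hence $V$ is small. Since it solves \eqref{vir}, it equals $V(c)$.
\end{proof}

\section{The planar problem}\label{S4}

Let $h=1/n$ with $n\ge2$. For a small even function $u(\tau)$ with mean zero, consider the domain $\{|x|<e^{hu(n\alpha)}\}$, where $\alpha$ is the polar angle, and dilate it to have area $\pi$. Define $\mathcal P,\mathcal C,\mathcal T$ by
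\[
|\partial\Omega|=2\pi(1+\mathcal P),\qquad\log\operatorname{cap}\Omega=2h\,\mathcal C,\qquad E_\lambda=\tfrac\pi2(1-8h\,\mathcal T).
\]
For $\eps=V=0$, the function $F$ is the shape gradient of $b|\partial\Omega|-2\pi p\log\operatorname{cap}\Omega+qE_\lambda$. If $b=b_n$, then $2h(p+q)=b(1+h)$, and this energy equals a constant plus $2\pi b\J$, where
\[
\J=\mathcal P-(1+h)\big((1-\zeta)\,\mathcal C+\zeta\,\mathcal T\big).
\]

We need explicit formulas. Let $2\pi Q_s(u)$ be the Dirichlet energy of the bounded harmonic function on $\{(\tau,y)\in\T\times\R:y<u(\tau)\}$ with boundary values $(e^{su}-1)/s$, read as $u$ if $s=0$. Put $I_j(m)=\la e^{mu}\cos j\tau\ra$ and $\mathcal A=I_0(2h)$. Then
\begin{equation}\label{PCT}
\begin{gathered}
\mathcal P=\mathcal A^{-1/2}\big\la e^{hu}\sqrt{1+u'^2}\big\ra-1,\qquad\mathcal C=\frac{Q_0(-u)}2-\frac{\log\mathcal A}{4h},\\
\mathcal T=\mathcal A^{-2}\Big(\frac{Q_{2h}(u)}2-\frac{I_0(4h)-\mathcal A^2}{8h}\Big).
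\end{gathered}
\end{equation}
To see this, use the conformal coordinates $(\tau,y)=(n\alpha,n\log|x|)$ before the dilation. The number $\log\operatorname{cap}\Omega$ is the value at infinity of the bounded exterior harmonic extension of $\log|x|$. By Green's identity it equals $hQ_0(-u)$. Moreover, $4E_\lambda$ equals $4\int_\Omega|x|^2$ minus the energy of the interior harmonic extension of $|x|^2$. The formulas \eqref{PCT} extend to $h=0$, where they describe a flat interface.

\begin{proposition}\label{nondeg}
Let $h\in\{0,\frac12,\frac13,\dots\}$ and $\zeta\in[0,1]$. There is no formal power series $u=2a\cos\tau+O(a^2)$ of smooth even functions with mean zero such that $d\J(u)=O(a^7)$.
\end{proposition}

We first record the consequence for $h=0$. Let $\psi$ be harmonic below the graph of $u$, with $\psi=0$ on the graph and $\psi-y$ bounded. Let $\cS(u)=|\nabla\psi|$ on the graph, so that $\cS(u)=1-|D|u+O(u^2)$. Hadamard's formula shows that the gradient of $Q_0$ is $1-\cS(u)^2$. Since $Q_0$ is invariant under vertical and horizontal translations,
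\begin{equation}\label{rel}
\la\cS(u)^2\ra=1,\qquad\la\cS(u)^2u'\ra=0 .
\end{equation}
Define
\[
\mathcal N_\zeta(u,\Lambda)=\zeta\big(\cS(u)^2-1\big)-(1-\zeta)\big(\cS(-u)^2-1\big)-\Lambda\Big(\frac{u'}{\sqrt{1+u'^2}}\Big)'.
\]
This function is orthogonal to $1$ and to $u'$. For $h=0$, the gradient of $2\J$ is $\mathcal N_\zeta(u,2)$.

The linear part of $\mathcal N_\zeta$ has symbol $\Lambda l^2-2|l|$. Hence, solving order by order, the equation $\mathcal N_\zeta(u,\Lambda)=0$ has a unique formal solution in powers of $a$ for which $u$ has mean zero and first harmonic $a\cos\tau$. By uniqueness, $u$ is even in $\tau$, and $\Lambda=\Lambda_\zeta(a)=2+O(a^2)$ is even in $a$. Proposition~\ref{nondeg} gives the following.

\begin{corollary}\label{flat}
The coefficients of $a^2$ and $a^4$ in $\Lambda_\zeta(a)$ do not both vanish.
\end{corollary}

The proof of the proposition rests on two lemmas. In the first, $a$ has weight $1$ and $a_j$ has weight $j$.

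\begin{lemma}\label{table}
Let $u=2(a\cos\tau+a_2\cos2\tau+a_3\cos3\tau)$. Up to terms of weight at least $8$, the functionals \eqref{PCT} have the following coefficients.
\[
\footnotesize\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|l|l}
&\mathcal P&\mathcal C&\mathcal T\\\hline
a^2&1-h^2&1-h&1-h\\
a_2^2&4-h^2&2-h&2-h\\
a^2a_2&3h-3h^3&2-2h^2&-2+8h-6h^2\\
a^4&-\frac34-\frac32h^2+\frac94h^4&-1+h^3&-1-2h^2+3h^3\\
a_3^2&9-h^2&3-h&3-h\\
aa_2a_3&14h-6h^3&8-4h^2&-8+24h-12h^2\\
a^3a_3&3+2h^2-\frac73h^4&2-\frac43h^3&2-8h+16h^2-\frac{28}3h^3\\
a^2a_2^2&-12-5h^2+h^4&-6&-6-8h+16h^2-8h^3\\
a^4a_2&-3h-\frac{26}3h^3+13h^5&-\frac{14}3+\frac{16}3h^4&\frac{14}3-12h+8h^2-32h^3+32h^4\\
a^6&\frac54+\frac54h^2+\frac{37}{12}h^4-\frac{193}{36}h^6&\frac{11}6-\frac{16}9h^5&\frac{11}6-\frac43h+4h^2+\frac{16}3h^4-\frac{88}9h^5
\end{array}
\]
\end{lemma}

\begin{proof}
Expanding the exponential to the required weight gives
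\begin{align*}
I_0(m)&=1+m^2(a^2+a_2^2+a_3^2)+m^3(a^2a_2+2aa_2a_3)+m^4(\tfrac14a^4+a^2a_2^2+\tfrac13a^3a_3)\\
&\qquad+\tfrac13m^5a^4a_2+\tfrac1{36}m^6a^6,\\
I_1(m)&=ma+m^2(aa_2+a_2a_3)+m^3(\tfrac12a^3+aa_2^2+\tfrac12a^2a_3)+\tfrac23m^4a^3a_2+\tfrac1{12}m^5a^5,\\
I_2(m)&=ma_2+m^2(\tfrac12a^2+aa_3)+m^3a^2a_2+\tfrac16m^4a^4,\\
I_3(m)&=ma_3+m^2aa_2+\tfrac16m^3a^3 .
\end{align*}
For $\mathcal P$ we expand the square root and use
\begin{gather*}
\la e^{hu}u'^2\ra=\tfrac2h\big(aI_1(h)+4a_2I_2(h)+9a_3I_3(h)\big),\qquad\la u'^6\ra=20a^6,\\
\la e^{hu}u'^4\ra=6a^4+96a^2a_2^2-24a^3a_3+24ha^4a_2+2h^2a^6 .
\end{gather*}

Next consider the harmonic function that defines $Q_s$. Up to a constant and terms of weight $4$, it is a combination of the functions $j^{-1}e^{jy}\cos j\tau$ with $j\le3$. Its Dirichlet pairing with each of them is the same as that of $(e^{sy}-1)/s$. Up to weight $8$ we thus have $Q_s=\mathbf v^TG^{-1}\mathbf v$, where
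\[
G_{jl}=\frac{I_{|j-l|}(j+l)}{j+l},\qquad\mathbf v_j=\frac{I_j(j+s)}{j+s},\qquad1\le j,l\le3 .
\]
For $s=2h$, Gaussian elimination gives $\frac12Q_{2h}=\mathbf v_1^2/I_0(2)+2(1-8a^2)\tilde v_2^2+3\tilde v_3^2$, with
\begin{align*}
\tilde v_2&=a_2+(h-1)a^2+2(1+h)aa_3+4(h^2+h-1)a^2a_2+(\tfrac43h^3-\tfrac23)a^4,\\
\tilde v_3&=a_3-(3-2h)aa_2+\tfrac16(3-2h)^2a^3 .
\end{align*}
Therefore
\begin{align*}
\tfrac12Q_{2h}(u)={}&a^2+2a_2^2+3a_3^2+(8h-2)a^2a_2+(6h^2-1)a^4+(24h-8)aa_2a_3\\
&+(2-8h+16h^2)a^3a_3+(40h^2-8h-6)a^2a_2^2\\
&+(\tfrac{14}3-12h-8h^2+48h^3)a^4a_2+(\tfrac{11}6-\tfrac43h-4h^2+\tfrac{40}3h^4)a^6 .
\end{align*}
Setting $h=0$ and changing all signs gives $\frac12Q_0(-u)$. Substitution in \eqref{PCT} yields the table.
\end{proof}

The table can be tested on exact shapes. For translated discs ($h=1$, $a_2=0$, $a_3=-a^3/6$) all three columns give zero. For ellipses ($h=\frac12$, $a_j=a^j/j$) it reproduces $\mathcal C=-\frac12\log(1-a^2)$ and $\mathcal T=a^2/(2+2a^2)$.

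Now put $a_2=Xa^2$ and $a_3=Ya^3$. Then $\J=\J_4(X)a^4+\J_6(X,Y)a^6+O(a^8)$. With
\[
\xi=1-4\zeta\,\frac{1-h}{2-h}\in[-1,1],
\]
the table gives
\[
\J_4=(2-h)X^2-(2-h)(1-h^2)\xi X+\tfrac14(1-h^2)\big((1-h)(1+5h)+8\zeta h^2\big).
\]
The critical point of $\J_4$ is $X=\frac12(1-h^2)\xi$. The critical value is $-\frac{1+h}4\Delta$, where
\[
\Delta=(2-h)(1+h)(1-h)^2\xi^2+2h^2(2-h)(\xi-1)-(1-h)^2(1+5h).
\]
At this $X$, the function $\J_6$ is quadratic in $Y$ with leading coefficient $2(3-h)$. Completing the square, its critical value is $\frac{1+h}{8(3-h)}\Sigma$, where $\Sigma=\sum_{i=0}^4\Sigma_i\xi^i$ and
\begin{align*}
\Sigma_4&=-(1+h)^3(1-h)^2(2-h)^4,\\
\Sigma_3&=-2h(1+h)^2(1-h)^3(2-h)(8-3h),\\
3\Sigma_2&=(1-h)(84+244h-123h^2-738h^3+148h^4+390h^5-189h^6+24h^7),\\
3\Sigma_1&=-18h+116h^2+78h^3+192h^4-246h^5+4h^6+18h^7,\\
3\Sigma_0&=-45-37h+71h^2-229h^3+245h^4-203h^5+57h^6-3h^7 .
\end{align*}
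For every $n\ge5$, $\Delta$ changes sign on $0\le\xi\le1$. The sixth order therefore cannot be avoided.

\begin{lemma}\label{arith}
For $h\in\{0,\frac12,\frac13,\dots\}$, the polynomials $\Delta$ and $\Sigma$ have no common root $\xi\in[-1,1]$.
\end{lemma}

\begin{proof}
\emph{Step 1. Two real estimates.} If $h=\frac12$, then $\Delta\le(1-h)^2(1-4h-h^2)<0$ on $[-1,1]$. If $0\le h\le\frac1{49}$, then
\[
\Sigma_4\le-15.6,\qquad|\Sigma_3|\le0.66,\qquad\Sigma_2\le29.2,\qquad|\Sigma_1|\le0.13,\qquad\Sigma_0\le-15.
\]
Hence $\Sigma\le-15.6\,\xi^4+29.2\,\xi^2-14.2<0$ on $[-1,1]$. It now suffices to show that a common root for $h=1/n$ forces $n\in\{2,49,98\}$.

\emph{Step 2. Valuations.} Let $\ell$ be a prime divisor of $n$. Let $v$ be an extension to $\mathbb Q(\xi)$ of the $\ell$-adic valuation, with $v(\ell)=1$. The equation $\Delta=0$ reads
\[
(2n-1)(n+1)(n-1)^2\xi^2+2n(2n-1)\xi=n(n^3+3n^2-5n+3).
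\]
Its leading coefficient is a unit. So $v(\xi)\ge v(n)/2$, with equality if $\ell\ne3$. Write $O_j$ for terms of valuation at least $jv(n)/2$. Then
\[
\xi^2=-3n-2n\xi-4n^2+O_5,\quad\xi^3=-3n\xi+6n^2+O_5,\quad\xi^4=9n^2+12n^2\xi+12n^3+O_7 .
\]
The polynomial $3n^9\Sigma$ has integer coefficients in $(n,\xi)$, and
\begin{align*}
3n^9\Sigma&=(-3+21n)\xi^4+18n\xi^3+(-24n+213n^2)\xi^2+18n^2\xi-3n^2+57n^3+O_7\\
&=n^2(42-24\xi-225n)+O_7 .
\end{align*}
Thus $\Sigma=0$ implies
\[
v(42-24\xi-225n)\ge\tfrac32v(n)\ge\tfrac32 .
\]
The left-hand side equals $0$ if $\ell\notin\{2,3,7\}$. It equals $1$ if $\ell=3$, if $\ell=2$ and $v(n)\ge2$, or if $\ell=7$ and $v(n)\ge3$. It equals $\frac12$ if $\ell=7$ and $v(n)=1$. All these cases are impossible, so $n\in\{2,49,98\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nondeg}]
Suppose that $u$ exists. After a change of the parameter, its first harmonic is exactly $2a\cos\tau$. The Hessian of $\J$ at $0$ is a positive multiple of the multiplier $(l-1)(l-h)$, which does not vanish for $l\ge2$. The multilinear Taylor terms of $d\J$ commute with translations, and so they add frequencies. Solving at the orders $a^2$ and $a^3$ shows that
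\[
u=u_*+O(a^4),\qquad u_*=2(a\cos\tau+Xa^2\cos2\tau+Ya^3\cos3\tau)
\]
for some $X,Y$. Then $d\J(u_*)=O(a^4)$, which gives $\J_4'(X)=0$ and $\partial_Y\J_6(X,Y)=0$. Also $\J(u_*)=\J(u)+O(a^8)=O(a^8)$, which gives $\J_4=\J_6=0$. Hence $\Delta=\Sigma=0$, contrary to Lemma~\ref{arith}.
\end{proof}

\section{Small surface tension}\label{S5}

This section proves the following.

\begin{proposition}\label{small}
Consider a sequence of parameters with $\delta\to0$ and $0<b\to0$. Along a subsequence, $\F$ has symmetric zeros that converge to $c_\circ$ in $H^k$.
\end{proposition}

We suppress the index of the sequence and pass to subsequences freely. In particular we assume $\zeta\to\zeta_*$. The words ``bounded'' and ``$o(1)$'' refer to the sequence.

\subsection{An approximate solution without ripples}
Let $\mathsf P$ be the projection onto the frequencies $|l|\le1/b$. The operator $b\mathsf P:H^{s-2}\to H^{s-1}$ is uniformly bounded, and $|\mathsf m(l)|\gtrsim1+|l|$ on the range of $\mathsf P$. We may therefore apply the inverse function theorem, with uniform constants, to the map $\theta\mapsto\mathsf P\F((1+\theta)c_\circ)$ from even functions in $\mathsf PH^s$ to even functions in $\mathsf PH^{s-1}$.

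This yields a zero $\bar\theta$ with $\|\bar\theta\|_{H^s}\lesssim_s\delta$. By local uniqueness, the zeros for two given values of $s$ eventually coincide. Thus $\bar\theta\to0$ in $C^\infty$. The residual has only frequencies above $1/b$ and is bounded in every $H^s$, so it is $O(b^N)$ in $H^{k-2}$ for all $N$.

On this curve put $\bar q=q\lambda^2$, $\bar p=(\sqrt p\,\mu_0+V\mu_1)^2$ and $\bar\zeta=\bar q/(\bar p+\bar q)$. Then $\bar p+\bar q\to1$ and $\bar\zeta\to\zeta_*$ in $C^\infty$. We choose a new symmetric parametrisation $\bar c$ such that
\begin{equation}\label{liou}
2(\bar p+\bar q)\,|\bar c'|=\omega\quad\text{is constant.}
\end{equation}
Then $\bar c\to c_\circ$ in $C^\infty$ and $\omega\to2$. By Proposition~\ref{red}(ii), $F$ is constant up to $O(b^N)$, and this property survives the reparametrisation. Hence
\begin{equation}\label{res0}
\|\F(\bar c)\|_{H^{k-2}}=O(b^N)\quad\text{for all }N.
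\end{equation}

Let $n$ be an integer nearest to $\omega/b-1$, and let $h=1/n$. Then $nb\to2$. For $c_v=\bar c+v\bar\nn$ and an auxiliary number $\bb$, define
\[
\G(v,\bb)=\F_0(c_v)-\F_0(\bar c)+h\bb\,\Pi\big(H(c_v)-H(\bar c)\big).
\]
The function $V(c)$ inside $\F_0$ keeps the true parameter $b$. Thus $\F(c_v)=\F(\bar c)+\G(v,nb)$.

\subsection{Rapidly oscillating perturbations}
Let $\Psi^m$ denote the classical pseudodifferential operators of order $m$ on $\T$. Their symbols have expansions in powers of $|l|$ as $l\to\pm\infty$, with coefficients in $C^\infty(\T)$. By the Arzel\`a--Ascoli theorem, bounded sequences in $\Psi^m$ have convergent subsequences. We use two standard facts.

\smallskip
\noindent\textbf{(A)} Use normal coordinates $\bar c(t)+y\bar\nn(t)$. Let $u$ solve $\div(r^{-1}\nabla u)=0$ inside or outside the curve, with boundary values $g$. Outside, we require zero circulation and that $u$ agree with an element of $\mathcal H+\R$. Then $T_ig=\partial_y^iu|_{y=0}$ defines $T_i\in\Psi^i$ with principal symbol $(\pm|l|/|\bar c'|)^i$, the upper sign being the interior one \cite[Chapter~7]{T2}. These operators are bounded along our sequence. Indeed, the symbol is computed locally from bounded coefficients, and the smoothing remainder is controlled by the energy estimate and local regularity, as in Lemma~\ref{dep}.

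\smallskip
\noindent\textbf{(B)} Let $\phi(t)-t$ be smooth and periodic with $\phi'\ge\frac12$. Let $U(t,\tau)$ be a trigonometric polynomial in $\tau$ with smooth coefficients, and write $[U](t)=U(t,n\phi(t))$. If $T\in\Psi^m$ with $m\in\mathbb N_0$, then
\[
h^mT[U]\sim\sum_{i\ge0}h^i\,[T^{(i)}U].
\]
Truncation after $N$ terms leaves an error $O(h^{N-s})$ in $H^s$, uniformly for bounded data. Each $T^{(i)}$ preserves the harmonics $e^{il\tau}$. For $l\ne0$ it is a differential operator in $t$, whose coefficients are polynomial in $1/\phi'$ and in the derivatives of $\phi$, and $T^{(0)}$ is the principal symbol at $l\phi'$. For $l=0$ the expansion is the single term $h^mT$. This is the fundamental asymptotic expansion lemma \cite[Chapter~VIII]{T1}. In particular, integration in $t$ sees only the zeroth harmonic, up to errors $O(h^\infty)$.

\smallskip
We take $\phi$ odd, and call $U$ symmetric if $U(-t,-\tau)=U(t,\tau)$. We write $\varkappa=\phi'/|\bar c'|$.

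\begin{lemma}\label{two}
Let $\G_m$ be the Taylor term of degree $m\ge1$ of $\G(\cdot,\bb)$ at $v=0$. Then
\[
\G_m(h[U])\sim\sum_{i\ge0}h^i\,[\G_{m,i}(U,\phi,\bb)].
\]
The maps $\G_{m,i}$ are homogeneous polynomials of degree $m$ in $U$ and are smooth in $(\phi,\bb)$, with uniform bounds. They commute with translations in $\tau$ and preserve symmetry. As formal power series in $U$,
\begin{equation}\label{lead}
\sum_m\G_{m,0}=(\bar p+\bar q)\,\mathcal N_{\bar\zeta(t)}\big(\varkappa U(t,\cdot),\,2\bb\phi'/\omega\big).
\end{equation}
Moreover, $D_v\G(0,\bb)=\cL_0+h\bb\cL_1$, where $\cL_0\in\Psi^1$ and $\cL_1\in\Psi^2$ have principal symbols $-\omega|l|/|\bar c'|^2$ and $l^2/|\bar c'|^2$. In these classes they converge to the corresponding operators for the planar unit disc.
\end{lemma}

\begin{proof}
\emph{Step 1. The velocities.} We use the classical field expansion; compare \cite{NR}. Let $\psi$ be one of the three stream functions for $\bar c$, and let $v$ be smooth. The stream function for $c_v$ has a Taylor series $\psi+\sum_{m\ge1}u_m$, where $u_m$ is of degree $m$ in $v$ and solves the problem in (A). The boundary values $g=\sum_mu_m|_{y=0}$ are determined, degree by degree, by
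\begin{equation}\label{rec}
\sum_{i\ge0}\frac{v^i}{i!}T_ig=-\sum_{i\ge1}\frac{v^i}{i!}\,\partial_y^i\psi .
\end{equation}
To justify this, extend $\psi$ and the $u_m$ smoothly across the curve. The partial sums then solve the problem for $c_{sv}$ up to the corresponding power of $s$, and the elliptic estimate identifies them with the Taylor polynomials.

The associated velocity $f\in\{\lambda,\mu_0,\mu_1\}$ has the Taylor series
\begin{equation}\label{vel}
f(c_v)=-\frac1{r(c_v)}\Big(1+\frac{v'^2}{|\bar c'|^2(1+\bar\kappa v)^2}\Big)^{1/2}\sum_{i\ge0}\frac{v^i}{i!}\big(\partial_y^{i+1}\psi+T_{i+1}g\big).
\end{equation}
Insert $v=h[U]$ and $g=h\tilde g$, and divide \eqref{rec} by $h$. Every $T_i$ then appears as $h^iT_i$. By (B), each Taylor term has an expansion in non-negative powers of $h$.

At order $h^0$, the operator $h^iT_i$ becomes $(\pm\varkappa|D_\tau|)^i$, and only $\partial_y\psi$ survives among the derivatives of $\psi$. The resulting recursion is the one for a flat interface. So the term of order $h^0$ in $f(c_v)$ is $f(\bar c)\,\cS(\pm u)$, where $u=\varkappa U$. Directly from the formula for the curvature, the term of order $h^0$ in $hH(c_v)$ is $-\varkappa\,\partial_\tau\big(u_\tau/\sqrt{1+u_\tau^2}\big)$.

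\emph{Step 2. The scalar quantities.} We claim that the increments of $|\Omega|$, $\int_\Omega x_1$ and $V$ have expansions that start at order $h$. For the first two this is clear. For $V$, by \eqref{quad} it suffices to consider $J_\lambda$, $J_{ij}$ and $bJ_H=(nb)\,hJ_H$. We use \eqref{JE}.

The increment of $E_f$ is the integral of its derivative along $c_{sv}$, $0\le s\le1$. This derivative contains the factor $v=h[U]$. Next, $\oint f\,x\cdot\nn=\int f\det(c_v,c_v')\,dt$, and at order $h^0$ the determinant is
\[
\det(\bar c,\bar c')+\det(\bar c,\bar\nn)\,\phi'U_\tau .
\]
By Step 1 and \eqref{rel}, the $\tau$-average of the integrand at order $h^0$ does not depend on $U$. The same is true for $hH$, whose leading term is orthogonal to $1$ and to $u_\tau$. This proves the claim.

\emph{Step 3. Conclusion.} Inserting these expansions in \eqref{F} and using \eqref{liou} gives \eqref{lead}. The projection $\Pi$ acts only on the zeroth harmonic, which vanishes at order $h^0$. Every operation that we used commutes with translations in $\tau$ and preserves symmetry.

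The terms of degree one in \eqref{rec} and \eqref{vel} show that $\cL_0$ and $\cL_1$ are bounded in $\Psi^1$ and $\Psi^2$, and they give the principal symbols. The scalar quantities contribute bounded smoothing operators. The limits are identified by Lemma~\ref{dep} and Proposition~\ref{red}(i).
\end{proof}

\subsection{Formal ripples}
In this subsection $a$ and $h$ are formal variables. Let $\widehat\G=\sum_{m,i}h^i\G_{m,i}$. We make the symmetric ansatz
\begin{equation}\label{ans}
U=a\,w(t)\cos\tau+a^2\big(Y(t,\tau)+z(t)\big),\qquad\la w\ra=1,
\end{equation}
where $Y$ contains only harmonics $|l|\ge2$.

\begin{lemma}\label{formal}
There are formal power series $\bb,\phi,w,Y,z$ in $(a,h)$, with coefficients bounded in $C^\infty$, such that $\widehat\G(U,\phi,\bb)=0$. They have the following properties.
\begin{enumerate}
\item[(i)] At $a=0$ we have $\phi=t+h\phi_1+O(h^2)$ and $w=w_0+O(h)$, where $\phi_1\to0$ and $w_0\to1$ in $C^\infty$.
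\item[(ii)] The series $\bb$ is even in $a$. At $h=0$, its coefficients of $a^2$ and $a^4$ converge to limits that are not both zero.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1. Rescaling the equations.} The terms $\G_{1,i}$ preserve harmonics. By \eqref{lead}, the part of $\widehat\G$ of order $h^0$ is orthogonal in $\tau$ to $1$ and to $U_\tau$. Hence the following four expressions are power series in $(a,h)$:
\[
\frac{\la\widehat\G\cos\tau\ra_\tau}a,\qquad\frac{\la\widehat\G\,U_\tau\ra_\tau}{a^2h},\qquad\frac{\Pi_\tau\widehat\G}{a^2},\qquad\frac{\la\widehat\G\ra_\tau}{a^2h}.
\]
If the first, third and fourth vanish, then $\widehat\G$ is a multiple of $\sin\tau$. If the second vanishes too and $w$ is invertible, then $\widehat\G=0$.

At $a=h=0$, and up to non-vanishing factors, the four equations are
\begin{align}
\bb\phi'-\omega&=0,\label{e1}\\
(2\bb\phi'-\omega)w'+\varsigma w&=0,\label{e2}\\
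\phi'|l|\,(\bb\phi'|l|-\omega)\,Y_l&=\text{terms quadratic in }w,\qquad|l|\ge2,\label{e3}\\
\cL_0z&=\text{terms quadratic in }w.\label{e4}
\end{align}
The function $\varsigma$ and the right-hand sides depend also on $(\bb,\phi)$, but not on $(Y,z)$. The coefficient of $w'$ in \eqref{e2} comes from the derivative of the principal symbol $\bb l^2-\omega l$ at $l=\phi'$. By symmetry, $\varsigma$ is odd.

\emph{Step 2. Solving them.} This system is triangular, and we show that each diagonal block is invertible.

Since $\la\phi'\ra=1$, equation \eqref{e1} gives $\bb=\omega$ and $\phi=t$. Its linearisation $(\dot\bb,\dot\phi)\mapsto\dot\bb+\omega\dot\phi'$ is a bijection onto the even functions.

Since $\varsigma$ is odd, \eqref{e2} has a unique even periodic solution with mean one, and it is positive. Likewise, $\omega\dot w'+\varsigma\dot w=f$ has a unique even periodic solution with mean zero for each odd $f$.

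In \eqref{e3} the factor of $Y_l$ is $\omega|l|(|l|-1)\ne0$. In \eqref{e4} the operator $\cL_0$ is elliptic, and it converges to an invertible multiplier by Proposition~\ref{red}(iv). It is therefore invertible on smooth even functions, with uniform bounds.

Each further coefficient of $(\bb,\phi,w,Y,z)$ solves the linearised triangular system, with a right-hand side built from coefficients of lower total degree. Induction gives existence, uniqueness and the bounds. The substitution $(a,\tau)\mapsto(-a,\tau+\pi)$ preserves the equations and the ansatz. By uniqueness, $\bb$ is even in $a$.

\emph{Step 3. The limit.} We may assume that all coefficients converge. The series $(\bb,\phi,w)$ at $a=0$ are determined by the symbol of $\cL_0+h\bb\cL_1$ alone. The limiting operator has constant coefficients, and for it the solution is $\phi=t$, $w=1$. This proves (i).

At $h=0$, the equation $\widehat\G=0$ and \eqref{lead} give $2\bb\phi'/\omega=\Lambda_{\bar\zeta(t)}(a\varkappa w)$ for every $t$. We pass to the limit and average over $t$, using $\la\phi'\ra=1$. The result is
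\[
\bb=\big\la\Lambda_{\zeta_*}(a\phi'w)\big\ra,\qquad\text{where }\phi'w=1+O(a).
\]
So $\bb-2$ and $\Lambda_{\zeta_*}-2$ have the same first non-zero term. Corollary~\ref{flat} gives (ii).
\end{proof}

\subsection{The exact solution}

\begin{proof}[Proof of Proposition~\ref{small}]
Let $N=11k+1$. Truncate the series of Lemma~\ref{formal} at total degree $N$, set $h=1/n$, and let $|a|\le3h^{2k}$. We obtain an even function $v_a=h[U]$ and an even polynomial $\bb(a)$. Note that $\|v_a\|_{H^k}\lesssim|a|h^{1-k}\lesssim h^{k+1}$. All estimates below are uniform in $a$.

\emph{Step 1. The residual.} The Taylor remainder of degree $N$ of $\G$ at $v_a$ is $O(h^N)$ in $H^{k-2}$. Lemmas~\ref{two} and~\ref{formal} therefore give
\[
\|\G(v_a,\bb(a))\|_{H^{k-2}}\lesssim h^{N-k}.
\]
By Lemma~\ref{formal}(i), $v_a=ah(\cos nt+o(1))$ in the norm $h^k\|\cdot\|_{H^k}$. Hence
\[
\Pi\big(H(c_{v_a})-H(\bar c)\big)=\cL_1v_a+O(\|v_a\|_{H^k}^2)=an\,(\cos nt+o(1)),
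\]
where $o(1)$ now refers to the norm $h^{k-2}\|\cdot\|_{H^{k-2}}$. Together with \eqref{res0} this yields
\begin{equation}\label{resa}
\F(c_{v_a})=a\,\big(nb-\bb(a)\big)\big(\cos nt+o(1)\big)+O_{H^{k-2}}(h^{N-k}).
\end{equation}
In particular, $\|\F(c_{v_a})\|_{H^{k-2}}\lesssim h^{k+2}$.

\emph{Step 2. The linear operator.} Let $\tilde{\mathsf m}(l)=(l-1)(b(l+1)-\omega)$ for $l\ge2$, and $\tilde{\mathsf m}(l)=\mathsf m(l)$ for $l=0,1$. By Lemma~\ref{two}, on even functions,
\begin{equation}\label{split}
\cL_0+b\cL_1=|\bar c'|^{-2}\,\tilde{\mathsf m}(|D|)+R_0+bR_1,
\end{equation}
where $R_0\to0$ in $\Psi^0$ and $R_1\to0$ in $\Psi^1$. It is here that \eqref{liou} is essential: it makes both principal symbols carry the same variable factor.

For $l\ne n$ we have $|l+1-\omega/b|\ge\frac12$. Distinguishing the ranges $l\le n/2$, $n/2<l\le2n$ and $l>2n$, we find
\begin{equation}\label{gap}
|\tilde{\mathsf m}(l)|\gtrsim1+bl+b^2l^2\qquad(l\ne n).
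\end{equation}

\emph{Step 3. Reduction to one equation.} We solve
\begin{equation}\label{LS}
\F(c_{v_a+\tilde v})=g\cos nt
\end{equation}
for $g\in\R$ and an even function $\tilde v$ orthogonal to $\cos nt$. As the unknown we take
\[
f=\tilde{\mathsf m}(|D|)\tilde v-g\cos nt\in H^{k-2}.
\]
By \eqref{gap}, $f$ determines $(\tilde v,g)$, and
\[
\|(1+b|D|)\tilde v\|_{H^{k-2}}+h^2\|\tilde v\|_{H^k}\lesssim\|f\|_{H^{k-2}}.
\]
Equation \eqref{LS} becomes
\[
f=-\F(c_{v_a})-\Phi_a(f),\qquad\Phi_a(f)=\F(c_{v_a+\tilde v})-\F(c_{v_a})-\tilde{\mathsf m}(|D|)\tilde v .
\]
We have $\Phi_a(0)=0$. By \eqref{split} and the uniform bound on $D^2\F$, the Lipschitz constant of $\Phi_a$ on the ball $\|f\|_{H^{k-2}}\le h^5$ is at most
\[
o(1)+Ch^{-2}\big(\|v_a\|_{H^k}+h^3\big)=o(1).
\]
The contraction principle gives a solution in this ball, continuous in $a$, and $f+\F(c_{v_a})$ is $o(1)$ times the norm of $\F(c_{v_a})$. Taking the coefficient of $\cos nt$ and using \eqref{resa}, we get
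\begin{equation}\label{g}
g(a)=a\,\big(nb-\bb(a)\big)(1+o(1))+O(h^{10k+1}).
\end{equation}

\emph{Step 4. The change of sign.} Write $nb-\bb(a)=A_0+A_1a^2+A_2a^4+O(a^6)$. By Lemma~\ref{formal}(ii), $|A_1|+|A_2|\gtrsim1$. The Vandermonde matrix with nodes $1,4,9$ is invertible. So, whatever the value of $A_0$, there is $a_*\in\{h^{2k},2h^{2k},3h^{2k}\}$ with
\[
|nb-\bb(a_*)|\gtrsim h^{8k}.
\]
At $a=\pm a_*$ the first term in \eqref{g} is then at least of order $h^{10k}$, and it dominates. Since $\bb$ is even, $g(a_*)$ and $g(-a_*)$ have opposite signs. Thus $g(a)=0$ for some $|a|<a_*$. The curve $c_{v_a+\tilde v}$ is a symmetric zero of $\F$, and its distance from $\bar c$ in $H^k$ is $O(h^3)$.
\end{proof}

\section{Proof of the main theorem}\label{S6}

From now on we regard $\F$ as a function of the even function $\theta$, through $c=(1+\theta)c_\circ$.

\subsection{Away from the resonances}
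If $\inf_n|b-b_n|\ge d$, then $|\mathsf m(l)|\gtrsim_d(1+l)^2$. If $b=0$, then $|\mathsf m(l)|\gtrsim1+l$. By Proposition~\ref{red}(i) and (iv), the inverse function theorem applies with uniform constants, with target space $H^{k-2}$ in the first case and $H^{k-1}$ in the second. It gives a unique zero of $\F$ in a fixed ball, and this zero has size $O(\delta)$. Proposition~\ref{red}(ii) and (iii) now prove (d).

\subsection{At a resonance}\label{S62}
Let $(p,q,b)$ be close to a triple $(p_*,q_*,b_n)$, and let $\delta$ be small. Only $\mathsf m(n)$ is close to zero. For $|a|\le a_0$, the implicit function theorem gives a locally unique pair $\theta(a),g(a)$ such that
\[
\F(\theta(a))=g(a)\cos nt,\qquad\theta(a)-a\cos nt\perp\cos nt .
\]
Moreover, $\|\theta(a)\|_{H^k}\lesssim|a|+\delta$. Let $\theta^\circ,g^\circ$ be the corresponding objects for $\F^\circ$. They are analytic in $a$ and continuous in $(p,q,b)$, and $g=g^\circ+O(\delta)$.

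The map $\F^\circ$ preserves the class of even $2\pi/n$-periodic functions, and on this class it commutes with the shift by $\pi/n$. By uniqueness, $\theta^\circ(a)$ belongs to this class and $g^\circ$ is odd. Hence $g^\circ(a)=\mathsf m(n)a+O(a^3)$.

At $(p_*,q_*,b_n)$ the function $g^\circ$ is not identically zero. Otherwise the functions $u(\tau)=n\log(1+\theta^\circ(a)(\tau/n))$, with their means removed, would form an analytic curve of critical points of $\J$. This is excluded by Proposition~\ref{nondeg}. So $g^\circ(a_*)=-g^\circ(-a_*)\ne0$ for every small $a_*>0$.

Fix such an $a_*$. The change of sign persists for $g$ if $\delta$ is small and $(p,q,b)$ is close enough to $(p_*,q_*,b_n)$. In that case there is a solution with $\|\theta\|_{H^k}\lesssim a_*+\delta$.

To prove (e), fix $\rho$ and $a_*$. Choose $\beta$ with $b\ne b_n$ so close to $b_n$ that $g^\circ(a_*)$ keeps its sign, and on the side of $b_n$ where $\mathsf m(n)$ has the opposite sign. For small $a'>0$, the signs of $g^\circ$ at $-a_*,-a',a',a_*$ then alternate. The same holds for $g$ if $\eps$ is small. This gives three solutions.

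\subsection{Existence}
Suppose that (a) fails for some $\eta>0$. Then there is a sequence of parameters with $\delta\to0$ for which no solution has $\|\theta\|_{H^k}\le\eta$. We may assume that $(p,q,b)$ converges, and that either $b=0$ throughout or $b>0$ throughout.

If $b=0$ throughout, or if $\lim b$ is positive and not resonant, this contradicts (d). If $\lim b=b_n$, it contradicts Section~\ref{S62}, with $a_*$ small compared with $\eta$. If $0<b\to0$, it contradicts Propositions~\ref{small} and~\ref{red}(ii). This proves (a).

\subsection{The speed}
Let $e=\eps L+\|\theta\|_{H^k}$. By Proposition~\ref{red}(iii) we have $|V|\le1$. Since $\sqrt p\,V=\eps W/(2\pi M)$, equations \eqref{vir} and \eqref{Jas} give
\[
\frac{2W}M\big(1+O(\eps e)\big)=\frac\pi2q+\pi b+2\pi p\Big(L-\frac12\Big)+O(e).
\]
Multiplying by $M/2$ proves (c).

\subsection{Necessity}
Consider solutions with $\eps\to0$ and $\theta$ bounded in $H^5$. Along a subsequence, $\theta$ converges in $H^3$ to a function in $H^5\subset C^4$. By the remark after Lemma~\ref{dep}, the functions $\lambda,\mu_0,\mu_1,H$ converge uniformly to their planar counterparts for the limiting domain, and $\gamma_0=L+O(1)$.

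We first show that $V$ is bounded. If not, dividing \eqref{F} by $V^2$ shows that the limit of $\mu_1^2$ is constant. Since $\oint\mu_1=0$, the limit of $\mu_1$ then vanishes. The corresponding planar stream function would have zero Cauchy data, which contradicts its growth at infinity.

In the plane, $E_\lambda$, $E_H$ and $E_{11}$ are homogeneous of degrees $4$, $1$ and $2$ under dilations about the origin. These degrees evaluate the limits of $\oint f\,x\cdot\nn$ in \eqref{JE}. We obtain, in terms of the limiting domain,
\[
J_\lambda\to E_\lambda>0,\qquad J_H\to\tfrac12|\partial\Omega|>0,\qquad J_{11}\to0 .
\]
Also $-J_{00}\to\infty$ and $\eps J_{01}\to2\pi$. Since $p+q+b=1$, equation \eqref{vir} gives $1\lesssim\sqrt p\,|V|/\eps$ along the subsequence, that is,
\[
\eps^2M\lesssim V^2 .
\]
Every subsequence has a further subsequence of this kind, so $\eps^2M$ is bounded. If $\theta\to0$, then the coefficient of $\cos2t$ in \eqref{F} shows that $V\to0$, as in the proof of Proposition~\ref{red}(iii). Hence $\eps^2M\to0$. This proves (b) and completes the proof of Theorem~\ref{main}.\qed

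\begin{thebibliography}{99}
\bibitem{Al} N. Allalou, I. Trea, D. Boughazi, M. Debiane and C. Kharif, A fifth-order approximation to gravity-capillary interfacial waves of infinite depth, C. R. M\'ecanique 344 (2016), 137--150.
\bibitem{Be} J. T. Beale, Exact solitary water waves with capillary ripples at infinity, Comm. Pure Appl. Math. 44 (1991), 211--257.
\bibitem{Fr} L. E. Fraenkel, On steady vortex rings of small cross-section in an ideal fluid, Proc. Roy. Soc. London A 316 (1970), 29--62.
\bibitem{GNS} B. Gebhard, L. Niebel and C. Seis, On Leonardo da Vinci's paradox, arXiv:2609.26283.
\bibitem{HS} Y. Han and C. Seis, Non-existence of thick bubble rings at low Weber numbers, arXiv:2603.24217.
\bibitem{Lu} J. C. Luke, A perturbation method for nonlinear dispersive wave problems, Proc. Roy. Soc. London A 292 (1966), 403--412.
\bibitem{MNS} D. Meyer, L. Niebel and C. Seis, Steady bubbles and drops in inviscid fluids, arXiv:2503.05503.
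\bibitem{MS} D. Meyer and C. Seis, Steady ring-shaped vortex sheets, J. Eur. Math. Soc. (2026), DOI 10.4171/JEMS/1757; arXiv:2409.08220.
\bibitem{MoS} D. W. Moore and P. G. Saffman, The motion of a vortex filament with axial flow, Phil. Trans. Roy. Soc. London A 272 (1972), 403--429.
\bibitem{MRS} F. Murgante, E. Roulley and S. Scrobogna, Steady vortex sheets in presence of surface tension, arXiv:2410.12612.
\bibitem{NR} D. P. Nicholls and F. Reitich, A new approach to analyticity of Dirichlet--Neumann operators, Proc. Roy. Soc. Edinburgh A 131 (2001), 1411--1433.
\bibitem{Ni} L. Niebel, Global rigidity of two-dimensional bubbles, arXiv:2510.17557.
\bibitem{Sa} P. G. Saffman, \emph{Vortex Dynamics}, Cambridge University Press, 1992.
\bibitem{SMT} J. Shelton, P. Milewski and P. H. Trinh, On the structure of steady parasitic gravity-capillary waves in the small surface tension limit, arXiv:2007.14337.
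\bibitem{T1} M. E. Taylor, \emph{Pseudodifferential Operators}, Princeton University Press, 1981.
\bibitem{T2} M. E. Taylor, \emph{Partial Differential Equations II}, 2nd ed., Springer, 2011.
\bibitem{WC} R. Wegmann and D. Crowdy, Shapes of two-dimensional bubbles deformed by circulation, Nonlinearity 13 (2000), 2131--2141.
\bibitem{Wh} G. B. Whitham, A general approach to linear and non-linear dispersive waves using a Lagrangian, J. Fluid Mech. 22 (1965), 273--283.
\end{thebibliography}

\end{document}
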